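\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\pd{\partial}
\def\Oe{\Omega^{\rm e}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\re{\operatorname{Re}}
\def\sym{\operatorname{sym}}

\begin{document}
\title{On exact transparent boundary conditions for transient waves in
anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an exact transparent boundary condition, in closed form, for
transient elastic waves in an arbitrary homogeneous anisotropic medium. In three
dimensions it holds on any smooth convex surface of positive curvature and is
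local in time. It is the classical dashpot condition, applied to the difference
between the wave and a sum of static multipoles whose coefficients solve ordinary
differential equations. The multipoles do not depend on the medium, no Green's
tensor is used, and backward waves need no special treatment. On a circle in two
dimensions, the only addition is a convolution built from the single function
$K_1/K_0$. Keeping finitely many multipoles gives a problem that is energy stable
for every scatterer and converges with constants independent of the final time.
On a ball the convergence is faster than any power of the multipole degree. The
three-dimensional condition extends to all symmetric hyperbolic systems with
constant coefficients, including dispersive and dissipative ones.
\end{abstract}

\section{Introduction}
A wave scattered by a bounded body spreads through all of space, but a
computation has to stop at some artificial surface. A condition on that surface
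is an exact transparent boundary condition (TBC) if the truncated problem has
the restriction of the true wave as its only solution. For isotropic media,
explicit conditions of this kind have been available for thirty years. We first
recall them, and then turn to anisotropic solids.

\subsection{Truncation by separation of variables}
For the scalar wave equation outside a ball in $\R^3$, the
Dirichlet-to-Neumann map acts on spherical harmonics of degree $\ell$ by a
rational function of the Laplace variable. Sofronov \cite{sof98} and Grote and
Keller \cite{gk95} obtained exact TBCs from this fact. Each harmonic needs $\ell$
auxiliary ordinary differential equations, and no history is stored. Grote and
Keller later treated isotropic elasticity \cite{gk00}. On a circle each Fourier
mode has its own convolution kernel. Fast versions are developed in \cite{agh00},
and \cite{hag99} surveys the subject.

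This construction uses the rotational symmetry of both the medium and the
surface. On other surfaces, exact conditions have been based on retarded
potentials \cite{tm86} or on auxiliary Cauchy problems in a larger
region \cite{rtt01}.

\subsection{Elastodynamics: loss of symmetry}
Let $d\in\{2,3\}$ and let $D\subset\R^d$ be a bounded Lipschitz obstacle, possibly
empty, which is either rigid or traction free. The displacement $u$ solves
\begin{equation}\label{eq:nav}
\rho\,\pd_t^2u-\nabla\cdot\big(C\epsilon(u)\big)=f\quad\text{in }
\R^d\setminus\overline D,\qquad u=0\quad\text{for }t\le0,
\end{equation}
where $\epsilon(u)=\sym\nabla u$. The density $\rho$ and the stiffness $C$, a
symmetric operator on symmetric matrices, are bounded, measurable and uniformly
positive. Away from the scatterer, $\rho=1$ and $C=C_0$ is constant. We put no
further restriction on $C_0$. The force $f\in C^\infty(\R;L^2)$ vanishes for
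$t\le0$.

The computational domain $\Omega$ contains the origin and is of the following
kind:
\begin{center}
$d=3$: bounded, smooth and convex, with Gaussian curvature $\kappa>0$;\\
$d=2$: the unit disc.
\end{center}
Let $\nu$ be its outer normal, $\Oe=\R^d\setminus\overline\Omega$ and
$\Omega_D=\Omega\setminus\overline D$. For a fixed $\lambda<1$, we assume that
$\lambda\Omega$ contains $\overline D$, the support of $f$ and all points where
$(\rho,C)\ne(1,C_0)$. We call $\cS=\Omega\setminus\lambda\overline\Omega$ the
shell.

For a general $C_0$ the variables do not separate. B\'ecache, Fauqueux and Joly
\cite{bfj03} showed moreover that backward waves make the classical perfectly
matched layer unstable. Radial layers for the scalar anisotropic equation, their
instabilities and a frequency-shifted remedy are studied in \cite{hkw24}.
Zaitsev and Sofronov \cite{zs18} generate TBCs numerically on a circle for
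orthotropic media. Podgornova \cite{pod12} treats the axisymmetric problem in
transversely isotropic media, and Sofronov \cite{sof16} computes the
differential part of the TBC for a class of hyperbolic systems. In the frequency
domain there is the half-space matching method \cite{bbft23}.

Our starting point is the paper of Lu \cite{lu22}. For time-harmonic waves in
planar orthotropic media, Lu represents Green's tensor by a Fourier integral and
derives a TBC in the form of a boundary integral equation, under a radiation
condition whose justification is left open. The paper asks for extensions to
general anisotropy, to three dimensions and, as its most significant problem, to
the time domain. We give an exact truncation in all three respects, by a method
that uses neither Green's tensor nor a radiation condition.

\subsection{Methodology: static multipoles}
Put $U=(v,q)=(\pd_tu,\,C^{1/2}\epsilon(u))$, which has $N=d+d(d+1)/2$ components.
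Outside $\lambda\Omega$, equation \eqref{eq:nav} becomes
\[
\cL U:=\pd_tU+A(\nabla)U=0,\qquad
A(\xi)(v,q)=-\big((C_0^{1/2}q)\xi,\ C_0^{1/2}\sym(v\otimes\xi)\big).
\]
Here $A(\xi)=\sum_j\xi_jA_j$ with symmetric $A_j$. For a unit vector $\theta$, let
$Z(\theta)$ be the positive square root of the Christoffel matrix
$a\mapsto(C_0\sym(a\otimes\theta))\theta$. For any field $\phi=(v_\phi,q_\phi)$ on
$\pd\Omega$, let $\tau_\phi=(C_0^{1/2}q_\phi)\nu$ be its traction.

Let $\mathcal H_\ell$ be the spherical harmonics of degree $\ell$, and $r=|x|$. The
\emph{multipoles of degree $\ell$} are the elements of
\begin{equation}\label{eq:P}
\begin{gathered}
\cP^\ell=\operatorname{span}\{r^{-k}Y(x/r):\ Y\in\mathcal H_\ell,\ k\in I_\ell\},\\
I_\ell=\{k:\ 2\le k\le\ell+d-2,\ \ k\equiv\ell+d \pmod 2\}.
\end{gathered}
\end{equation}
Write $\cP_L=\bigoplus_{\ell\le L}\cP^\ell$ and $\cP=\bigcup_L\cP_L$. Let
$\overline\cP$ be the closure of $\cP$ in $L^2(\Oe)$, let $\Pi$ be the orthogonal
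projection onto it, applied componentwise, and put
$V_\infty=\overline\cP\cap H^1(\Oe)$.

Given a subspace $V\subset V_\infty$, we couple \eqref{eq:nav} in $\Omega_D$ to an
auxiliary unknown $w(t)\in V^N$. With $J=U-w$ on $\pd\Omega$, the equations are
\begin{align}
(\cL w,\phi)&=\langle A(\nu)J,\phi\rangle\quad\text{for all }\phi\in V^N,
\label{eq:aux}\\
\tau_J+\cZ v_J&=0\quad\text{on }\pd\Omega. \label{eq:bc}
\end{align}
Here $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ are the $L^2$ products on
$\Oe$ and $\pd\Omega$. For $d=3$ we take $\cZ=Z(\nu)$, so that \eqref{eq:bc} is
the dashpot condition of Lysmer and Kuhlemeyer \cite{lk69} for $J$. For $d=2$,
$\cZ$ is the causal convolution whose Laplace symbol is
\begin{equation}\label{eq:Z2}
\widehat\cZ(s)=
\begin{cases}
Z\,\dfrac{K_1}{K_0}(sZ^{-1})&\text{on functions even under }x\mapsto-x,\\[2ex]
Z\,\dfrac{K_0}{K_1}(sZ^{-1})&\text{on odd functions},
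\end{cases}
\end{equation}
where $Z=Z(\nu)$ and $K_0,K_1$ are the modified Bessel functions.

Our main result, Theorem~\ref{thm:exact}, is that
\eqref{eq:aux}--\eqref{eq:bc} with $V=V_\infty$ is an exact TBC for every $C_0$.
This is not a statement about approximating the exterior wave. On a ball,
$V_\infty$ has only finitely many radial functions for each harmonic, and in
general $w$ differs from $U$. With $V=\cP_L$, \eqref{eq:aux} is a finite system of
ordinary differential equations. The truncated problem is then stable for every
$L$ and converges as $L\to\infty$. To our knowledge, no exact TBC local in time
was known for general anisotropic solids, or on general convex surfaces even for
the scalar wave equation.

Several ingredients are classical. The multipoles \eqref{eq:P} are the null
functions of the exterior Radon transform of Cormack \cite{cor63} and Quinto
\cite{qui83}. They reappear as nonradiative data for the scalar wave equation
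\cite{klls15,cl21}. The reduction of a hyperbolic system to transport equations
by the Radon transform, and its compression to a subspace, go back to Lax and
Phillips \cite{lp67}. For $d=3$, the form of \eqref{eq:aux}--\eqref{eq:bc} is that
of an upwind discontinuous Galerkin coupling to one unbounded element; compare
\cite{bb18}, where a different basis approximates the exterior wave. The new
point is that the multipoles make this coupling exact. Two facts are responsible.
The space $\cP$ is invariant under differentiation, so the equation for $\Pi U$
closes. And the boundary value of $U-\Pi U$ at a point is determined by
integrals over planes parallel to the tangent plane, so it behaves like a wave at
normal incidence.

Section 2 collects elementary properties of the multipoles, and section 3
computes the boundary value of $U-\Pi U$. In section 4 we prove exactness, write
the condition out on a sphere and extend it to other media. Section 5 treats the
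finite truncations, and section 6 lists what remains open.

\section{Static multipoles}
If $Y\in\mathcal H_\ell$, then $\theta_jY=Y_j^++Y_j^-$ with
$Y_j^\pm\in\mathcal H_{\ell\pm1}$, and
$\pd_j(r^\ell Y)=(2\ell+d-2)r^{\ell-1}Y_j^-$. Therefore
\begin{equation}\label{eq:der}
\pd_j(r^{-k}Y)=r^{-k-1}\big[-(k+\ell)Y_j^++(\ell+d-2-k)Y_j^-\big].
\end{equation}

\begin{lemma}\label{lem:P}
We have $\pd_j\cP^\ell\subset\cP^{\ell+1}\oplus\cP^{\ell-1}$. Moreover, $\cP$ is
dense in $V_\infty$ for the $H^1$ norm.
\end{lemma}
\begin{proof}
If $k\in I_\ell$, then $k+1\in I_{\ell+1}$. Also $k+1\in I_{\ell-1}$ unless
$k=\ell+d-2$, and in that case the second term of \eqref{eq:der} vanishes. This
proves the inclusion. Since
$\Delta(r^{-k}Y)=(k+\ell)(k-\ell-d+2)r^{-k-2}Y$, every element of $\cP$ is
annihilated by a power of $\Delta$ on $\R^d\setminus\{0\}$.

Let $w\in V_\infty$ and $w_b(x)=w(bx)$ for $b>1$. Then $w_b\to w$ in $H^1(\Oe)$ as
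$b\to1$. As $\cP$ is invariant under dilations, $w_b$ is the limit of a sequence
$\phi_n\in\cP$ in $L^2(b^{-1}\Oe)$. Let $\varphi$ be a radial mollifier of radius
less than the distance from $\Oe$ to $b^{-1}\Omega$. Then
$\varphi*\phi_n\to\varphi*w_b$ in $H^1(\Oe)$. By Pizzetti's mean value formula,
$\varphi*\phi_n$ is on $\Oe$ a finite linear combination of the functions
$\Delta^i\phi_n$, so it lies in $\cP$. Finally, $\varphi*w_b\to w_b$ in
$H^1(\Oe)$ as the radius tends to zero.
\end{proof}

Let $\Lambda=(1-\Delta_S)^{1/2}$, where $\Delta_S$ is the Laplacian in the angular
variables. The next lemma is a Markov inequality for M\"untz polynomials; compare
\cite{bez94}. The letter $M$ will denote constants.

\begin{lemma}\label{lem:inv}
If $\Omega$ is the unit ball, then $\Pi$ commutes with $\Lambda$, and
$\|\phi\|_{H^1(\Oe)}\le M\|\Lambda^2\phi\|_{L^2(\Oe)}$ for $\phi\in\overline\cP$.
\end{lemma}
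\begin{proof}
The first assertion follows from \eqref{eq:P}. Consider the operator
$\mathcal D=-r\pd_r-d/2$ on
$\operatorname{span}\{r^{-k}:k\in I_\ell\}\subset L^2((1,\infty),r^{d-1}dr)$.
Integration by parts gives $(\mathcal Dy,y)=y(1)^2/2$, so
$\mathcal D+\mathcal D^*\ge0$. In the Gram--Schmidt basis $\mathcal D$ is
triangular, with diagonal entries $k-d/2$. Hence, with Hilbert--Schmidt norms,
\[
\|\mathcal D\|\le\|\mathcal D\|_{\rm HS}\le\|\mathcal D+\mathcal D^*\|_{\rm HS}
\le2\operatorname{tr}\mathcal D\le2\ell^2 .
\]
For $r\ge1$ we have $|\nabla\phi|^2\le|r\pd_r\phi|^2+|\nabla_S\phi|^2$. Summing
over the harmonics gives the inequality.
\end{proof}

\section{Boundary values of the remainder}
Let $\cR y(p,\theta)$ be the integral of $y$ over the hyperplane $x\cdot\theta=p$.
We use the standard inversion and Plancherel formulas for $\cR$
\cite[Ch.~I]{hel99}, and the identity
$\cR(\pd_jy)=\theta_j\pd_p\cR y$.

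\subsection{Convex surfaces in three dimensions}
Put $\cT=-(2\pi)^{-1}\pd_p\cR$. It extends to a unitary map from $L^2(\R^3)$ onto
the functions on $\R\times S^2$ with $W(-p,-\theta)=-W(p,\theta)$, for the squared
norm $\frac12\iint|W|^2dp\,d\theta$. Taking the adjoint gives, for bounded and
compactly supported $W$,
\begin{equation}\label{eq:Tinv}
\cT^{-1}W=\frac1{4\pi}\nabla\cdot\int_{S^2}\theta\,W(x\cdot\theta,\theta)\,d\theta
\end{equation}
in the sense of distributions. By the Funk--Hecke formula,
\[
\cR(yY)(p,\theta)=2\pi Y(\theta)\int_p^\infty y(r)P_\ell(p/r)\,r\,dr
\]
for $y=y(r)$, $Y\in\mathcal H_\ell$ and $p>0$, where $P_\ell$ is the Legendre
polynomial. Hence
\begin{equation}\label{eq:FH}
\cT(yY)(p,\theta)=Y(\theta)\Big[p\,y(p)-\int_p^\infty y(r)P_\ell'(p/r)\,dr\Big].
\end{equation}
By continuity this holds for all $y\in L^2(r^2dr)$ and almost all $p>0$.

Let $h(\theta)=\sup_{x\in\Omega}x\cdot\theta$. It is smooth because $\kappa>0$. The
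planes that meet $\Omega$ form the set
$\Sigma=\{(p,\theta):-h(-\theta)<p<h(\theta)\}$. Let $\cK$ be the space of
$y\in L^2(\R^3)$ with $\cT y=0$ outside $\Sigma$. Functions on $\Omega$ or $\Oe$ are
extended by zero. For a ball, the following lemma is the null space theorem of
\cite{qui83,cl21}.

\begin{lemma}\label{lem:null}
$\cK=L^2(\Omega)\oplus\overline\cP$. Consequently, for $y\in L^2(\R^3)$,
\begin{equation}\label{eq:split}
\cT\big(1_{\Oe}(y-\Pi y)\big)=1_{\Sigma^c}\,\cT y .
\end{equation}
\end{lemma}
\begin{proof}
Clearly $L^2(\Omega)\subset\cK$. For $y=r^{-k}$, the bracket in \eqref{eq:FH} is
\[
p^{1-k}\Big[1-\int_0^1\mu^{k-2}P_\ell'(\mu)\,d\mu\Big].
\]
Let $k\in I_\ell$. If $k=2$, then $\ell$ is odd and the last bracket equals
$P_\ell(0)=0$. If $k>2$, it equals $(k-2)\int_0^1\mu^{k-3}P_\ell\,d\mu$. This
vanishes because $k-3<\ell$ and $k-3\equiv\ell\pmod2$. Thus $r^{-k}Y$, restricted
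to the exterior of a small ball in $\Omega$ about the origin, lies in $\cK$. It
follows that $\overline\cP\subset\cK$.

Conversely, let $g\in L^2(\Oe)$ be orthogonal to $\cP$. We show that $g\perp\cK$.
For $\phi\in\cP$, the function $x_0\mapsto(g,\phi(\cdot-x_0))$ is real analytic
in $\Omega$. By Lemma~\ref{lem:P}, all its derivatives vanish at $0$, so it
vanishes identically. Fix a ball $B(x_0,\delta)\subset\Omega$ and expand $g$ in
spherical harmonics about $x_0$. A coefficient $y(r)$ of degree $\ell$ vanishes
for $r<\delta$ and satisfies $\int y(r)r^{2-k}dr=0$ for $k\in I_\ell$. Now
$P_\ell'(p/r)$ is a combination of exactly these powers $r^{2-k}$. By
\eqref{eq:FH}, $\cT g=0$ on $\{|p-x_0\cdot\theta|<\delta\}$. Such sets cover
$\Sigma$, so $g\perp\cK$.

Finally, both sides of \eqref{eq:split} are the transform of the orthogonal
projection of $y$ onto $\cK^\perp$.
\end{proof}

The next lemma is the key step. Although $\Pi$ is nonlocal, the remainder at a
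boundary point is determined by the tangent plane at that point.

\begin{lemma}\label{lem:tr3}
Let $y\in C_c^\infty(\R^3)$. Then $\Pi y$ is smooth in $\overline{\Oe}$, belongs
to $H^1(\Oe)$, and
\begin{equation}\label{eq:tr3}
(y-\Pi y)(x)=\sqrt{\kappa(x)}\ \cT y\big(h(\nu(x)),\nu(x)\big),\qquad
x\in\pd\Omega .
\end{equation}
For each closed ball there are $k_0$ and $M$ such that
$\|\Pi y\|_{H^1(\Oe)}\le M\|y\|_{H^{k_0}}$ for all smooth $y$ supported in it.
\end{lemma}
\begin{proof}
Let $W=\cT y\in C_c^\infty(\R\times S^2)$ and
$\psi_x(\theta)=x\cdot\theta-h(\theta)$. Insert \eqref{eq:split} into
\eqref{eq:Tinv}. The two components of $\Sigma^c$ contribute equally, so in $\Oe$
\[
y-\Pi y=\frac1{2\pi}\nabla\cdot F,\qquad
F(x)=\int_{\{\psi_x>0\}}\theta\,W(x\cdot\theta,\theta)\,d\theta .
\]
Extend $h$ homogeneously of degree one. At a critical point of $\psi_x$ on $S^2$
where $\psi_x=0$, we have $x=\nabla h(\theta)\in\pd\Omega$. So zero is a regular
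value of $\psi_x$ for $x\in\Oe$, and $F$ is smooth in $\Oe$.

Near the boundary write $x=x_0+\delta\nu$, with $x_0\in\pd\Omega$ and
$\nu=\nu(x_0)$. The function $\psi_{x_0}$ is negative except at $\theta=\nu$. At
that point $\psi_x$ has the critical value $\delta$ and the Hessian
$-\operatorname{diag}(R_1+\delta,R_2+\delta)$, where $R_1,R_2$ are the principal
radii of curvature. By the Morse lemma with parameters, there are coordinates
$z\in\R^2$ near $\theta=\nu$, depending smoothly on $(x_0,\delta)$ locally, in which
$\psi_x=\delta-|z|^2/2$. At $z=0$, $\delta=0$ we have
$d\theta=\sqrt\kappa\,dz$. For small $\delta>0$ it follows that
\[
F(x)=2\delta\int_{|z|<1}G(\sqrt{2\delta}\,z,x_0,\delta)\,dz,\qquad
G(0,x_0,0)=\sqrt\kappa\,\nu\,W(h(\nu),\nu),
\]
with $G$ smooth. The integral is a smooth even function of $\sqrt\delta$, hence a
smooth function of $\delta\ge0$. So $F$ is smooth up to the boundary, and
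$F=2\pi\delta\,G(0,x_0,0)+O(\delta^2)$. Taking the divergence gives
\eqref{eq:tr3}.

For large $x$, the function $\Pi y$ is given by \eqref{eq:Tinv} with $1_\Sigma W$
in place of $W$. Write $x=\omega/\mu$ with $|\omega|=1$, and
$\theta=\mu p\,\omega+(1-\mu^2p^2)^{1/2}\omega'$ with $\omega'$ a unit vector
orthogonal to $\omega$. Then $x\cdot\theta=p$ and $d\theta=\mu\,dp\,d\omega'$. The
limits of integration in $p$ solve $p=h(\theta)$ and $p=-h(-\theta)$. By the
implicit function theorem they are smooth in $(\mu,\omega,\omega')$ near $\mu=0$.
The integral is therefore $\mu$ times a smooth function of $(\mu,\omega)$. Hence
$\pd^\alpha\Pi y=O(r^{-2-|\alpha|})$, and $\Pi y\in H^1(\Oe)$.

Since $\Pi$ is continuous on $L^2$, the closed graph theorem shows that it is
continuous from the Fr\'echet space of smooth functions supported in a closed ball
into $H^1(\Oe)$. This is the last assertion.
\end{proof}

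\subsection{The circle}
In the plane the remainder involves all exterior lines parallel to the tangent,
on both sides of the disc. Note that $\Pi y\in H^1(\Oe)$ for $y\in C_c^\infty$, by
Lemma~\ref{lem:inv}.

\begin{lemma}\label{lem:tr2}
Let $\Omega$ be the unit disc and $y\in C_c^\infty(\R^2)$. For $|\theta|=1$,
\begin{equation}\label{eq:tr2}
(y-\Pi y)(\theta)=-\frac1{2\pi}\int_1^\infty
\frac{(p+1)\,\pd_p\cR y(p,\theta)-(p-1)\,\pd_p\cR y(p,-\theta)}{\sqrt{p^2-1}}\,dp .
\end{equation}
Moreover, $\cR\phi(p,\theta)=0$ for $\phi\in\cP$ and $|p|>1$.
\end{lemma}
\begin{proof}
For $\re z>1$ and $p>0$ we have
$\cR(r^{-z}e^{\pm i\ell\vartheta})=m_\ell(z)p^{1-z}e^{\pm i\ell\vartheta}$, where
$\vartheta$ is the polar angle and
\[
m_\ell(z)=\int_{-\pi/2}^{\pi/2}\cos^{z-2}\!\alpha\,\cos\ell\alpha\,d\alpha
=\frac{2^{2-z}\pi\,\Gamma(z-1)}{\Gamma(\frac{z+\ell}2)\Gamma(\frac{z-\ell}2)} .
\]
Since $m_\ell(k)=0$ for $k\in I_\ell$, the last assertion follows.

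Both sides of \eqref{eq:tr2} commute with rotations and depend only on the values
of $y$ in $r\ge1$. So we may take $y$ to be a single Fourier mode with radial factor
in $C_c^\infty(0,\infty)$. Its Mellin transform decays rapidly on $\re z=3/2$. It
is thus enough to check $y=r^{-z}e^{\pm i\ell\vartheta}$ on that line. Let
$j\in\{0,1\}$ be the parity of $\ell$, and omit the angular factor. By the beta
integral, the right side of \eqref{eq:tr2} is
\[
m_\ell(z)\,\frac{z-1}\pi\int_1^\infty\frac{p^{j-z}\,dp}{\sqrt{p^2-1}}
=\frac{m_\ell(z)}{m_j(z)}=\prod_{k\in I_\ell}\frac{z-k}{z+k-2}.
\]
The radial factor of $y-\Pi y$ has the form
$g=r^{-z}-\sum_{k\in I_\ell}\alpha_kr^{-k}$. The rational function
$\zeta\mapsto\int_1^\infty g\,r^{1-\zeta}dr$ has at most simple poles, at $2-z$ and
at the points $2-k$. It vanishes on $I_\ell$ by orthogonality, and it equals
$g(1)/\zeta+O(\zeta^{-2})$ at infinity. Hence it is
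\[
\frac{g(1)}{\zeta+z-2}\prod_{k\in I_\ell}\frac{\zeta-k}{\zeta+k-2}.
\]
Its residue at $2-z$ is $1$, which gives $g(1)=\prod_{k\in I_\ell}(z-k)/(z+k-2)$.
\end{proof}

\section{Exact TBC for every anisotropic medium}
Let $X=H^1(\Omega_D)^d$, with zero trace on $\pd D$ in the rigid case. Let $V$ be
an $H^1$-closed subspace of $V_\infty$. A solution of the \emph{truncated problem}
$({\rm P}_V)$ is a pair $u\in C^\infty(\R;X)$, $w\in C^\infty(\R;V^N)$ that
vanishes for $t\le0$ and satisfies \eqref{eq:nav} weakly in $\Omega_D$, the
condition on $\pd D$, and \eqref{eq:aux}--\eqref{eq:bc}. The traction of $U$ is
defined in $H^{-1/2}(\pd\Omega)$. This suffices, because
\begin{equation}\label{eq:flux}
\langle A(\nu)J,\phi\rangle=-\langle\tau_J,v_\phi\rangle-\langle v_J,\tau_\phi\rangle .
\end{equation}
We write $\|U\|_\rho^2=\int_{\Omega_D}\rho|v|^2+|q|^2$.

\subsection{Uniqueness and exactness}
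We begin with the sign of $\cZ$. The recurrences for $K_0$ and $K_1$ give
\[
\re\big(K_1(z)\overline{K_0(z)}\big)
=\re z\int_1^\infty\big(|K_0(zr)|^2+|K_1(zr)|^2\big)\,r\,dr>0,\qquad\re z>0 .
\]
Also $K_1/K_0\to1$ as $z\to\infty$ in this half-plane. So in both dimensions the
symbol $\widehat\cZ(s)$ is holomorphic for $\re s>0$, has nonnegative real part on
$L^2(\pd\Omega)^d$, and is bounded on each half-plane $\re s\ge\gamma>0$. Apply
Plancherel's theorem on $\re s=\gamma$ to $1_{t<T}v$ and let $\gamma\to0$. For $v$
vanishing at negative times, this yields
\begin{equation}\label{eq:pass}
\int_0^T\langle\cZ v,v\rangle\,dt\ge0 .
\end{equation}

\begin{lemma}\label{lem:en}
Let $v$, $q$ and $w$ be smooth functions of $t$ with values in $X$, $L^2$ and
$V^N$, vanishing for $t\le0$. Suppose that they satisfy \eqref{eq:bc}, the
condition on $\pd D$, and
\begin{gather*}
\rho\,\pd_tv-\nabla\cdot(C^{1/2}q)=F_1,\qquad\pd_tq-C^{1/2}\epsilon(v)=F_2,\\
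(\cL w,\phi)=\langle A(\nu)J,\phi\rangle+(F_3,\phi)\quad\text{for }\phi\in V^N .
\end{gather*}
Then $\mathcal E=\|U\|_\rho^2+\|w\|_{L^2}^2$ satisfies
$\mathcal E(t)^{1/2}\le\int_0^t\|(\rho^{-1/2}F_1,F_2,F_3)\|_{L^2}\,dt'$.
\end{lemma}
\begin{proof}
Test the three equations with $v$, $q$ and $w$. The outer normal of $\Oe$ is
$-\nu$, so $(A(\nabla)w,w)=\langle\tau_w,v_w\rangle$. By \eqref{eq:flux}, the
boundary terms in $\frac12\mathcal E'$ add up to
\[
\langle\tau_w+\tau_J,v_w+v_J\rangle-\langle\tau_w,v_w\rangle
-\langle\tau_J,v_w\rangle-\langle v_J,\tau_w\rangle
=\langle\tau_J,v_J\rangle=-\langle\cZ v_J,v_J\rangle .
\]
With \eqref{eq:pass} we obtain
$\mathcal E(t)\le2\int_0^t\|(\rho^{-1/2}F_1,F_2,F_3)\|\,\mathcal E^{1/2}dt'$, which
implies the claim.
\end{proof}

Now let $u$ be the solution of the unbounded problem \eqref{eq:nav}. It is smooth
in $t$ with values in $H^1$, and by elliptic regularity it is smooth outside
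$\lambda\overline\Omega$. Fix a smooth $\chi$ that is $0$ near
$\lambda\overline\Omega$ and $1$ near $\overline{\Oe}$. Then $\chi u$ solves the
equation of the homogeneous medium in all of $\R^d$, with a force $g$ supported in
$\operatorname{supp}\nabla\chi\subset\cS$. Its first-order field $U^\chi$ satisfies
\begin{equation}\label{eq:cut}
\cL U^\chi=(g,0),\qquad U^\chi=U\ \text{on }\overline{\Oe},\qquad
\|g(t)\|_{H^m}\le M_m\|u(t)\|_{H^{m+1}(\cS)} .
\end{equation}
In particular $U^\chi$ is smooth, with bounded support on bounded time intervals.

We also need the eigenvectors of $A(\theta)$. If $Z(\theta)a=ca$, then
\begin{equation}\label{eq:eig}
a^\pm=\big(ca,\ \mp C_0^{1/2}\sym(a\otimes\theta)\big)\qquad\text{satisfies}\qquad
A(\theta)a^\pm=\pm c\,a^\pm .
\end{equation}
These vectors span the range of $A(\theta)$, which therefore contains all vectors
$(a,0)$. For $\theta=\nu$ we have $J\cdot a^\pm=(c\,v_J\mp\tau_J)\cdot a$.

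\begin{theorem}\label{thm:exact}
For every $C_0$, every scatterer and every $f$, the truncated problem
$({\rm P}_{V_\infty})$ has exactly one solution. It is $(u|_{\Omega_D},\Pi U)$,
where $u$ solves the unbounded problem \eqref{eq:nav}.
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma~\ref{lem:en}. Put $w=\Pi U$. By \eqref{eq:cut} and
Lemmas~\ref{lem:inv} and \ref{lem:tr3}, $w\in C^\infty(\R;V_\infty^N)$.

\emph{The auxiliary equation.} Let $\phi\in\cP^N$. By Lemma~\ref{lem:P},
$A(\nabla)\phi\in\cP^N$ as well. Two integrations by parts give
\begin{align*}
(\pd_tw,\phi)=(\pd_tU,\phi)&=(U,A(\nabla)\phi)+\langle A(\nu)U,\phi\rangle\\
&=(w,A(\nabla)\phi)+\langle A(\nu)U,\phi\rangle
=-(A(\nabla)w,\phi)+\langle A(\nu)J,\phi\rangle .
\end{align*}
This is \eqref{eq:aux}, and it extends to $\phi\in V_\infty^N$ by density.

\emph{The boundary condition for $d=3$.} By \eqref{eq:cut}, $W=\cT U^\chi$ solves
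\begin{equation}\label{eq:1d}
\pd_tW+A(\theta)\pd_pW=0\quad\text{for }p\ge h(\theta),\qquad
W=0\quad\text{for }t\le0 .
\end{equation}
The component $W\cdot a^-$ is transported toward decreasing $p$. Hence
\[
W(t,p,\theta)\cdot a^-=W(0,p+ct,\theta)\cdot a^-=0,\qquad p\ge h(\theta).
\]
By \eqref{eq:tr3}, $J\cdot a^-=0$ at the boundary point with normal $\theta$. This
holds for every eigenvector $a$, so $\tau_J+Z(\nu)v_J=0$.

\emph{The boundary condition for $d=2$.} By causality we may cut off $g$ at a large
time and take Laplace transforms. Now $W=\cR U^\chi$ solves \eqref{eq:1d} with
$h=1$. Fix $\theta$ and $a$, let $a^+$ be as in \eqref{eq:eig}, and put $z=s/c$.
Since $A(-\theta)a^+=-ca^+$, for $p\ge1$ we have
\[
\widehat W(s,p,-\theta)\cdot a^+=0,\qquad
\widehat W(s,p,\theta)\cdot a^+=\beta(s)e^{-zp}
\]
for some $\beta(s)$. Apply \eqref{eq:tr2} at $\theta$ and at $-\theta$, using
\[
\int_1^\infty e^{-zp}\frac{p\pm1}{\sqrt{p^2-1}}\,dp=K_1(z)\pm K_0(z).
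\]
The normal at $-\theta$ is $-\theta$, so we find
\[
(c\hat v_J-\hat\tau_J)(\theta)\cdot a=\frac{\beta z}{2\pi}(K_1+K_0)(z),\qquad
(c\hat v_J+\hat\tau_J)(-\theta)\cdot a=-\frac{\beta z}{2\pi}(K_1-K_0)(z).
\]
With $\varrho=(K_1-K_0)/(K_1+K_0)$, this gives
\[
(c\hat v_J+\hat\tau_J)(-\theta)\cdot a=-\varrho(z)\,(c\hat v_J-\hat\tau_J)(\theta)\cdot a .
\]
As $Z(-\theta)=Z(\theta)$, the same relation holds with $\theta$ and $-\theta$
exchanged. The sum of the two relations gives
$\hat\tau_J\cdot a=-c(K_1/K_0)\,\hat v_J\cdot a$ for the even parts. Their
difference gives $\hat\tau_J\cdot a=-c(K_0/K_1)\,\hat v_J\cdot a$ for the odd
parts. This is \eqref{eq:bc} with the symbol \eqref{eq:Z2}.
\end{proof}

\begin{remark}
Eigenvectors were used at one direction $\theta$ at a time and were never
differentiated. Conical points and nonconvex sheets of the slowness surface
therefore play no role. Backward waves do not appear, because \eqref{eq:1d} is a
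nondispersive problem in one dimension.
\end{remark}

\subsection{Closed form on the sphere}
Let $\Omega$ be the unit ball in $\R^3$ and $V=\cP_L$. By the first part of the
proof of Lemma~\ref{lem:null}, taken at $p=1$,
\[
\langle Y,\phi\rangle=\big(r^{-2}P_\ell'(1/r)Y,\ \phi\big)\qquad
\text{for }Y\in\mathcal H_\ell,\ \phi\in\cP .
\]
Write $w=\sum_{k=2}^{L+1}r^{-k}w_k(t,\theta)$ and put $w_1=0$. Let $Q_L$ discard the
harmonics of degree above $L$. Let $\beta_k$ multiply harmonics of degree $\ell$ by
the coefficient of $\mu^{k-2}$ in $P_\ell'(\mu)$. Then
\eqref{eq:aux}--\eqref{eq:bc} is the triangular system
\begin{equation}\label{eq:sphere}
\begin{gathered}
\pd_tw_k+Q_L\big[A(\nabla_S)-(k-1)A(\theta)\big]w_{k-1}
=\beta_kQ_L\big[A(\theta)J\big],\quad 2\le k\le L+1,\\
\tau_J+Z(\theta)v_J=0,\qquad J=U|_{r=1}-\sum_kw_k .
\end{gathered}
\end{equation}
By \eqref{eq:der}, its left side couples only neighbouring degrees. Each harmonic
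of degree $\ell$ carries $\lceil\ell/2\rceil$ unknowns per component, so
$\dim\cP_L\sim L^3/3$. This is the same order as in \cite{gk95,gk00}. The
substitution $\mu=1/r$ shows that the functions
\[
\sqrt{2n+1}\;r^{-2}P_n(1/r)\,Y_{\ell m},\qquad 0\le n<\ell\le L,\quad\ell-n\ \text{odd},
\]
form an orthonormal basis of $\cP_L$ when the $Y_{\ell m}$ are orthonormal. In that
basis the mass matrix is the identity.

\subsection{Other media}
For $d=3$ the argument did not use the elastic structure. In this subsection let
$\cL=\pd_t+A(\nabla)+B$, with arbitrary constant real $N\times N$ matrices such
that $A_j=A_j^T$ and $B+B^T\ge0$. This class includes acoustics in a uniform flow,
crystal optics, cold magnetized plasmas, and Drude--Lorentz and Zener media.

Call a signal \emph{outgoing in the direction $\theta$} if it is the value at
$p=0$ of a smooth solution of
\begin{equation}\label{eq:rod}
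\pd_tW+A(\theta)\pd_pW+BW=0,\qquad p\ge0,
\end{equation}
that vanishes for $t\le0$ and has bounded support on bounded time intervals. This
is the transparency condition in one dimension.

\begin{theorem}\label{thm:gen}
Let $d=3$.
\begin{itemize}
\item[(i)] Let $U$ be a smooth solution of $\cL U=0$ in $\R\times\overline{\Oe}$ that
vanishes for $t\le0$ and has bounded support on bounded time intervals. Then
$w=\Pi U$ satisfies \eqref{eq:aux} with $V=V_\infty$, and $J(\cdot,x)$ is outgoing
in the direction $\nu(x)$ for each $x\in\pd\Omega$.
\item[(ii)] Let $V\subset V_\infty$. Let $U$ be smooth on $\R\times\pd\Omega$ and
$w\in C^\infty(\R;V^N)$, both vanishing for $t\le0$. If \eqref{eq:aux} holds and
$J(\cdot,x)$ is outgoing in the direction $\nu(x)$ for almost every $x$, then
\[
\int_0^T\langle A(\nu)U,U\rangle\,dt\ge\|w(T)\|_{L^2}^2\qquad\text{for all }T>0 .
\]
\end{itemize}
\end{theorem}
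\begin{proof}
(i) Extend $U$ smoothly into $\Omega$. As $B$ commutes with $\Pi$, the derivation
of \eqref{eq:aux} in Theorem~\ref{thm:exact} is unchanged. The function
$\cT U(t,h(\theta)+p,\theta)$ solves \eqref{eq:rod}, so \eqref{eq:tr3} shows that
$J$ is outgoing.

(ii) The energy identity for \eqref{eq:rod} gives
$\int_0^TA(\nu)J\cdot J\,dt\ge0$. Taking $\phi=w$ in \eqref{eq:aux} gives
\[
\frac{d}{dt}\|w\|^2\le\langle A(\nu)w,w\rangle+2\langle A(\nu)J,w\rangle
=\langle A(\nu)U,U\rangle-\langle A(\nu)J,J\rangle .
\]
Integration in time completes the proof.
\end{proof}

Part (i) says that the true wave satisfies the condition, whatever happens inside
$\Omega$. Part (ii) says that the condition never supplies energy. For a linear
passive scatterer it therefore admits no other smooth solution. In this sense the
three-dimensional truncation problem reduces to the one-dimensional one for every
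such medium.

\section{Truncation to finitely many multipoles}
We return to elasticity, with $d\in\{2,3\}$.

\subsection{Stability}
\begin{theorem}\label{thm:stab}
For every finite-dimensional $V\subset V_\infty$, the problem $({\rm P}_V)$ has a
unique solution $(u_V,w_V)$, and for all $t>0$
\[
\big(\|U_V(t)\|_\rho^2+\|w_V(t)\|_{L^2}^2\big)^{1/2}
\le\int_0^t\|\rho^{-1/2}f(t')\|_{L^2}\,dt' .
\]
\end{theorem}
\begin{proof}
The estimate, uniqueness and causality follow from Lemma~\ref{lem:en}. For
existence we may thus assume that $f$ has compact support in time. Use
\eqref{eq:bc} and \eqref{eq:flux} to eliminate $\tau_J$. After a Laplace
transform, the problem is to find $(v,w)\in X\times V^N$ such that, with
$v_J=v-v_w$,
\begin{multline*}
\int_{\Omega_D}\big(s\rho\,v\cdot\bar\psi+s^{-1}C\epsilon(v):\epsilon(\bar\psi)\big)
+(sw+A(\nabla)w,\phi)\\
+\langle\widehat\cZ(s)v_J,\psi-v_\phi\rangle-\langle\tau_w,\psi\rangle
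+\langle v_J,\tau_\phi\rangle=\int_{\Omega_D}\hat f\cdot\bar\psi
\end{multline*}
for all $(\psi,\phi)\in X\times V^N$. For $(\psi,\phi)=(v,w)$, the real part of the
left side is
\[
\re s\,\big(\|\rho^{1/2}v\|^2+|s|^{-2}\|C^{1/2}\epsilon(v)\|^2+\|w\|^2\big)
+\re\langle\widehat\cZ(s)v_J,v_J\rangle .
\]
By Korn's inequality and $\dim V<\infty$, the form is coercive. The Lax--Milgram
solution is holomorphic in $s$, and on $\re s\ge1$ it is bounded by
$M|s|^2\|\hat f(s)\|$. Since $\hat f$ decays faster than any power of $|s|$ there,
the inverse transform is smooth in time and vanishes for $t\le0$. It gives the
solution, with $u=\int_0^tv\,dt'$.
\end{proof}

\subsection{Convergence}
The error bound will be independent of the final time because the multipoles
have a short memory. Let $c_*>0$ be the least eigenvalue of $Z(\theta)$ over all
directions, and let $t_0=(1+\operatorname{diam}\Omega)/c_*$.

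\begin{lemma}\label{lem:mem}
Let $g\in C_c^\infty(\Omega)^d$ and $\Phi(t)=e^{-tA(\nabla)}(g,0)$.
\begin{itemize}
\item[(i)] If $d=3$, then $\Pi\Phi(t)=0$ for $t\ge t_0$.
\item[(ii)] If $\Omega$ is the unit ball in $\R^2$ or $\R^3$, then for every
integer $m\ge0$,
\[
\|\Lambda^m\Pi\Phi(t)\|_{L^2}\le M_m(1+t)^{-2}\|g\|_{H^m},\qquad t\ge0 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $E_c(\theta)$ be the spectral projections of $A(\theta)$. Since $(\cR g,0)$ lies
in the range of $A(\theta)$,
\begin{equation}\label{eq:transl}
\cR\Phi(t,p,\theta)=\sum_{c\ne0}E_c(\theta)\big(\cR g(p-ct,\theta),0\big),
\qquad|c|\ge c_* .
\end{equation}
For $t\ge t_0$ this vanishes on all hyperplanes meeting $\Omega$. If $d=3$, then
$\Phi(t)\perp\cK^N$, and (i) follows from Lemma~\ref{lem:null}.

For $t\le t_0$, the field $\Phi(t)$ is supported in a fixed ball and
$\|\Phi(t)\|_{H^m}=\|g\|_{H^m}$. As $\Lambda$ commutes with $\Pi$, (ii) holds for
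these $t$. There remains the case $d=2$, $t\ge t_0=3/c_*$.

The inversion formula reads
$\Phi(t,x)=(4\pi)^{-1}\int_{S^1}G(x\cdot\theta,\theta)\,d\theta$ with
$G=|\pd_p|\cR\Phi(t)$. Let $\phi\in\cP^N$, extended by zero. For fixed $t$ we have
$G=O((1+p^2)^{-1})$, and $\cR|\phi|$ is bounded. Fubini's theorem and
Lemma~\ref{lem:tr2} then give
\begin{equation}\label{eq:pair}
(\Lambda^m\Pi\Phi(t),\phi)=(\Phi(t),\Lambda^m\phi)
=\frac1{4\pi}\int_{S^1}\int_{-1}^1\Lambda^mG\cdot\cR\phi\,dp\,d\theta .
\end{equation}
Apply the Plancherel formula for $\cR$ to $1_{r<n}\phi$ and let $n\to\infty$. By
Fatou's lemma,
\[
\int_{S^1}\iint\frac{|\cR\phi(p,\theta)-\cR\phi(p',\theta)|^2}{(p-p')^2}\,dp\,dp'\,d\theta
\le M\|\phi\|^2 .
\]
Restricting to $|p|\le1$ and $2\le p'\le3$ shows that
$\|\cR\phi\|_{L^2}\le M\|\phi\|$.

Off the diagonal, the kernel of $|\pd_p|$ is $-\pi^{-1}(p-p')^{-2}$. For $|p|\le1$,
\eqref{eq:transl} therefore gives
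\[
G(p,\theta)=-\frac1\pi\int_{-1}^1\big(p-p'-tA(\theta)\big)^{-2}
\big(\cR g(p',\theta),0\big)\,dp' ,
\]
where the inverse is taken on the range of $A(\theta)$. The rank of $A(\theta)$ is
constant, $|p-p'|\le2$ and $tc_*\ge3$. So this matrix is smooth in $\theta$, and it
is $O(t^{-2})$ together with each of its $\theta$-derivatives. Also $\cR$ commutes
with rotations and is bounded on $L^2(\Omega)$. Hence
$\|\Lambda^mG\|_{L^2((-1,1)\times S^1)}\le M_mt^{-2}\|g\|_{H^m}$, and
\eqref{eq:pair} proves (ii).
\end{proof}

\begin{theorem}\label{thm:conv}
Let $U_L$ be the field computed with $V=\cP_L$, $L\ge1$. There are an integer $k$
and numbers $\delta_L\to0$, depending only on $\Omega$, $\lambda$ and $C_0$, such
that for every scatterer, every $f$ and every $T>0$,
\begin{equation}\label{eq:conv}
\sup_{0\le t\le T}\|U(t)-U_L(t)\|_\rho\le\delta_L\int_0^T\|u(t)\|_{H^k(\cS)}\,dt .
\end{equation}
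If $\Omega$ is the unit ball in $\R^2$ or $\R^3$, then for every integer $m\ge1$ one
can take $k=m+3$ and $\delta_L=M_mL^{-m}$.
\end{theorem}
\begin{proof}
Let $w=\Pi U$. Let $Q_L$ be the truncation of the harmonic expansion if $\Omega$ is
the unit ball, and the $H^1$-orthogonal projection onto $\cP_L$ otherwise. Put
$\eta=w-Q_Lw$. Extend $\eta$ to a field $\tilde\eta$ on $\R^d$ that vanishes near
$\lambda\overline\Omega$, by a fixed operator bounded on $L^2$ and on $H^1$.

The pair $(U-\tilde\eta,\,w-\eta)$ has the same jump $J$ as $(U,w)$, and its second
entry lies in $\cP_L^N$. By Theorem~\ref{thm:exact}, it satisfies the first-order
equations of $({\rm P}_{\cP_L})$ with the extra source $-\cL\tilde\eta$. Apply
Lemma~\ref{lem:en} to its difference from $(U_L,w_L)$. Since $\eta(0)=0$, we obtain
\begin{equation}\label{eq:quasi}
\sup_{t\le T}\|U-U_L\|_\rho\le M\int_0^T
\big(\|\pd_t\eta\|_{L^2}+\|\eta\|_{H^1}\big)\,dt ,
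\end{equation}
with $M$ independent of $T$, $L$ and the scatterer. By \eqref{eq:cut} and Duhamel's
formula,
\begin{equation}\label{eq:duh}
\begin{aligned}
w(t)&=\int_0^t\Pi e^{-(t-t')A(\nabla)}(g(t'),0)\,dt',\\
\pd_tw(t)&=-\sum_jA_j\int_0^t\Pi e^{-(t-t')A(\nabla)}(\pd_jg(t'),0)\,dt' .
\end{aligned}
\end{equation}

Suppose that $\Omega$ is the unit ball. By Lemma~\ref{lem:inv},
\[
\|\pd_t\eta\|+\|\eta\|_{H^1}\le ML^{-m}
\big(\|\Lambda^m\pd_tw\|+\|\Lambda^{m+2}w\|\big).
\]
Use \eqref{eq:duh}, Lemma~\ref{lem:mem}(ii) and the integrability of $(1+t)^{-2}$.
The right side of \eqref{eq:quasi} is then at most
$M_mL^{-m}\int_0^T\|g\|_{H^{m+2}}dt$, and \eqref{eq:cut} gives the claim.

Now let $\Omega\subset\R^3$ be general. For $0\le t\le t_0$ and
$g\in C_c^\infty(\Omega)^3$, the fields $e^{-tA(\nabla)}(g,0)$ are supported in a
fixed ball. Take $k_0$ from Lemma~\ref{lem:tr3} for that ball. If
$\|g\|_{H^{k_0+1}}\le1$, these fields form a precompact set in $H^{k_0}$, so their
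projections form a precompact set in $V_\infty^N$. By Lemma~\ref{lem:P}, $Q_L$
converges to the identity uniformly on this set. Thus
\[
\|(1-Q_L)\Pi e^{-tA(\nabla)}(g,0)\|_{H^1}\le\delta_L'\|g\|_{H^{k_0+1}},\qquad
\delta_L'\to0 .
\]
The left side vanishes for $t\ge t_0$ by Lemma~\ref{lem:mem}(i). Inserting this into
\eqref{eq:duh} and \eqref{eq:quasi} proves \eqref{eq:conv} with $k=k_0+3$ and
$\delta_L=Mt_0\delta_L'$.
\end{proof}

\begin{remark}
Only the true wave in the homogeneous shell appears on the right of
\eqref{eq:conv}. The scatterer may be rough or trapping, and the shell may be
thin. If the integral over $(0,\infty)$ is finite, the convergence is uniform for
all time. On a ball, \eqref{eq:quasi} also shows that the finite system is exact
for any wave whose components have only harmonics of degree at most $L$ in $\Oe$.
This is the property that the conditions of \cite{gk95,gk00} have in isotropic
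media.
\end{remark}

\section{Conclusions and Discussions}
One family of elementary functions gives an exact TBC for transient waves in all
homogeneous anisotropic solids. The medium enters through the coefficients of the
equation and the impedance at normal incidence. Every finite truncation is energy
stable, and the truncations converge with constants independent of the final
time. The results are analytical, and we report no computations. Several
questions remain.

First, like the conditions of Grote and Keller, ours is nonlocal along the
boundary, and on a sphere it uses about $L^3/3$ unknowns per component. It would
be useful to compress it in the manner of \cite{agh00} while keeping the energy
inequality.

Second, Lemma~\ref{lem:tr3} needs positive curvature, so boxes are not covered. In
the plane we treated only the circle, and we proved a rate of convergence only for
balls.

Third, our estimates are in the time domain. They do not settle the convergence
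of the finite truncations at a fixed real frequency, which is the setting of
\cite{lu22}.

Finally, the exterior medium has to be homogeneous. A free surface or an interface
that reaches infinity breaks the reduction \eqref{eq:1d}, and we do not know what
should replace $\cP$ in that case.

\end{document}
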